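# Thresholdless Absolute Transverse Mobility and Its Maximum Speed on Symmetric 2D Substrates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically an overdamped Brownian particle on a static substrate with full square symmetry, driven by a dc force and a circular ac force of amplitude $A$. For every amplitude, frequency and positive temperature we construct smooth substrates whose longitudinal mobility is exactly zero and whose transverse mobility is arbitrarily large. The linear response is then perpendicular to the dc force for every direction of that force. We prove that purely transverse motion is never faster than $A/2$, and that our substrates approach this limit. We also show that every nonzero mobility tensor allowed by symmetry occurs.

## I. Introduction

A weak force applied to an overdamped particle in thermal equilibrium always produces some motion along the force, whatever the periodic substrate. An ac drive lifts this restriction. It can generate a current with no dc force at all, as in rocked ratchets [1], or a current opposite to the dc force, known as absolute negative mobility [2].

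In two dimensions the current can also be deflected sideways. Following work on circular drives [3], Reichhardt and Olson Reichhardt [4] simulated an elliptically driven particle in a square obstacle array at zero temperature. In certain windows of a dc force along $x$, the particle moved only along $y$, by one lattice constant per cycle. They named this *absolute transverse mobility*. Transverse mobility has since been studied for skyrmions, which have an intrinsic Magnus force [5], and Hall responses are known for tracers in chiral fluids [6].

The closest later result is due to Speer, Eichhorn and Reimann [7], who simulated a square array with a linearly polarized drive and weak noise. By changing the ac amplitude they could point the linear response to a force along a lattice axis in practically any direction. This response is strongly anisotropic: in the case where they rotated the force, the velocity stayed close to one lattice axis. It also disappears when the noise is increased. These numerical studies leave open whether the response can be transverse for all force directions at once, whether it can survive strong noise, and how large it can be.

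In this work we answer the three questions by proof. We keep the equation of motion of Ref. [4] with a circular drive, add thermal noise, and design the substrate. At any temperature we obtain isotropic absolute transverse mobility with no threshold and with any prescribed magnitude. We derive the velocity-force curve of these substrates and determine the largest possible transverse speed.

Several ingredients come from earlier work. The speed limit starts from the energy balance used to bound motor efficiencies [8]. The construction uses rocked ratchets [1], pumping by out-of-phase modulations [9], and the Manhattan lattice of one-way streets [10]. The passage from a network to a smooth potential follows Zhikov's approach to singular measures [11].

Our substrates are networks of narrow grooves and deep wells, such as might be patterned for colloids or vortices. Their unit cells are large, and we make no attempt to minimize them.

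## II. Model

With the friction coefficient and Boltzmann's constant set to one, the particle obeys

$$
\dot{\mathbf r}=-\nabla U(\mathbf r)+\mathbf F+\mathbf f(t)+\sqrt{2T}\,\boldsymbol\xi(t),\qquad 
\mathbf f=A(\cos\omega t,\ \sin\omega t), \tag{1}
$$

where $\boldsymbol\xi$ is unit white noise. We call $U$ a *symmetric substrate* if it is smooth and invariant under all translations, rotations and reflections of a square lattice. The lattice constant $a$ is part of the design. Such a substrate has no handedness of its own.

For $T>0$ there is a unique time-periodic state on the unit cell. The velocity $\mathbf V(\mathbf F)=\lim_{t\to\infty}\mathbf r(t)/t$ is independent of the initial condition and smooth in $\mathbf F$. Angular brackets denote an average over one drive period.

We identify vectors with complex numbers when convenient. A rotation by $90^\circ$ only shifts the phase of the drive, so $\mathbf V(i\mathbf F)=i\mathbf V(\mathbf F)$. Therefore

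$$
\mathbf V=\mu\mathbf F+O(|\mathbf F|^3),\qquad \mu=\mu_\parallel+i\mu_\perp . \tag{2}
$$

If $\mu_\parallel=0$ and $\mu_\perp\neq0$, the linear response is transverse for every force direction.

## III. Absolute Transverse Mobility

We prove three statements.

**(A) Speed limit.** *For any smooth periodic $U$, any $T\ge0$ and any periodic ac force of zero mean,*

$$
|\mathbf V|^2-\mathbf F\cdot\mathbf V\le\tfrac14\langle|\mathbf f|^2\rangle . \tag{3}
$$

*Under the circular drive, purely transverse motion therefore has speed at most $A/2$.*

**(B) Thresholdless transverse motion.** *For every $A,\omega,T>0$ there is a speed $v>0$, with $v/A\to1/2$ as $\omega T/A^2\to0$, for which the following holds. Given $\varepsilon>0$, there is an $F_0>0$ such that, for each sufficiently small $F_*>0$, some symmetric substrate has*

$$
\mu_\parallel=0,\qquad |\mu_\perp F_*-v|\le\varepsilon, \tag{4}
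$$

*and, for all $|\mathbf F|\le F_0$,*

$$
\left|\mathbf V-\frac{v(1+i)}2\left[\tanh\frac{F_x-F_y}{F_*}+i\tanh\frac{F_x+F_y}{F_*}\right]\right|\le\varepsilon . \tag{5}
$$

*For any $K>0$ fixed before $F_*$, the condition $\mu_\parallel=0$ may be replaced by the exact equality $V_x=0$ at $\mathbf F=KF_*\hat{\mathbf x}$.*

**(C) All mobilities occur.** *For every $A,\omega,T>0$, every complex number $\mu\ne0$ is exactly the mobility of some symmetric substrate.*

For a force along $x$, Eq. (5) reads $V_x\approx0$ and $V_y\approx v\tanh(F/F_*)$. There is no pinned phase, and the transverse velocity saturates at a force that can be made as small as desired. The last part of (B) gives exactly transverse motion at speed at least $v\tanh K-\varepsilon$. Hence the constant $1/2$ in (A) is optimal, even among symmetric substrates.

*Proof of (A):* For $T>0$ let $\rho$ be the periodic density, and let $\mathbf u=\mathbf F+\mathbf f-\nabla(U+T\ln\rho)$ be the local velocity. An overbar denotes the average over $\rho$ and time, so that $\overline{\mathbf u}=\mathbf V$. The free energy $\int\rho(U+T\ln\rho)$ is periodic in time and has derivative $\int\rho\,\mathbf u\cdot(\mathbf F+\mathbf f-\mathbf u)$. Thus $\overline{|\mathbf u|^2}=\mathbf F\cdot\mathbf V+\overline{\mathbf u\cdot\mathbf f}$, and

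$$
0\le\overline{|\mathbf u-\mathbf V-\mathbf f/2|^2}=\mathbf F\cdot\mathbf V-|\mathbf V|^2+\tfrac14\langle|\mathbf f|^2\rangle .
$$

For $T=0$ the same calculation applies along a trajectory, with $\mathbf u=\dot{\mathbf r}$ and with $U$ in place of the free energy. For the elliptical drive of Ref. [4], with amplitudes $A$ and $B$, the bound on the transverse speed is $\sqrt{(A^2+B^2)/8}$. ∎

The mechanism behind (B) and (C) separates propulsion from steering. The ac drive carries the particle along long one-way channels. The dc force acts at the forks, where it favors the channel whose entrance lies farther downhill. We place the entrances so that the favored route is perpendicular to the force. Reflection symmetry adds a mirror image of every channel, and pumps that sense the rotation of the drive keep the unwanted images nearly empty.

## IV. Ratchet Effects in Single Channels

A *channel* is a smooth arc with arclength $0\le s\le L$, unit tangent $\boldsymbol\tau(s)$, internal potential $W(s)$ and weight $c>0$. Its density and current obey

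$$
\rho_t+j_s=0,\qquad j=b\rho-T\rho_s,\qquad b=(\mathbf F+\mathbf f)\cdot\boldsymbol\tau-W'. \tag{6}
$$

We write $\rho=wh$ with $w=ce^{-W/T}$, and call $h$ the fugacity.

In a *network*, channels meet only at their ends, and each end is a *reservoir*. The channels at reservoir $\nu$ share its fugacity $h_\nu(t)$. The reservoir holds mass $Mh_\nu$, and $M\dot h_\nu$ equals the net inflow. In Sec. V we show that networks are limits of smooth substrates.

In this section we take one channel with $c=1$ and prescribed end fugacities $h_0(t)$ and $h_L(t)$. All solutions are periodic in time. Rotating a channel amounts to rotating $\mathbf F$ and shifting the phase of the drive, so our estimates are uniform in the orientation.

*Current through a channel:* The mean current $J=\langle j\rangle$ is independent of $s$. For any time-periodic $\varphi$, integration by parts gives

$$
\Big\langle\int_0^L\rho\,\mathcal L\varphi\,ds\Big\rangle=\Big\langle\big[\varphi j+T\varphi_s\rho\big]_0^L\Big\rangle,\qquad \mathcal L=\partial_t+b\partial_s+T\partial_s^2 . \tag{7}
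$$

Let $u(s,t)$ be the probability of reaching $L$ before $0$, so that $\mathcal Lu=0$. Paths driven by the same noise cannot cross, so $u_s\ge0$, and $\int u_s\,ds=1$. Taking $\varphi=u$ gives

$$
J=\langle K^+h_0-K^-h_L\rangle, \tag{8}
$$

where $K^+$ and $K^-$ are the values of $Twu_s$ at $s=0$ and $s=L$. They are positive by the Hopf lemma.

We call $k^\pm=\langle K^\pm\rangle$ the *rates* and $G=k^+/k^-$ the *gain*. With constant end fugacities, $J$ vanishes when $h_L=Gh_0$.

Let $\delta$ denote a derivative with respect to a parameter of $b$, such as a component of $\mathbf F$. The same integration by parts, applied to the differentiated Eq. (6), gives

$$
\delta J=\langle K^+\delta h_0-K^-\delta h_L\rangle+\Big\langle\int_0^L\rho\,u_s\,\delta b\,ds\Big\rangle . \tag{9}
$$

*Straight channels:* Let $W=0$ and let $\boldsymbol\tau$ be constant. Let $X(t)$ be the zero-mean primitive of $\mathbf f\cdot\boldsymbol\tau$, so that $|X|\le A/\omega$. The density $\exp[\mathbf F\cdot\boldsymbol\tau\,(s-X)/T]$ solves Eq. (6) with $J=0$. Inserting its end values in Eq. (8) gives

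$$
\left|\ln G-\frac{\mathbf F\cdot L\boldsymbol\tau}{T}\right|\le\frac{2A|\mathbf F|}{\omega T}. \tag{10}
$$

The error is independent of $L$, so a long straight channel is a sensitive detector of the dc force.

*Bends:* Take $W=0$, $\mathbf F=0$ and $-\ell\le s\le\ell$. Let the tangent make an angle $\alpha\psi(s)$ with the $x$ axis, where $\psi$ is a fixed smooth odd function equal to $1$ for $s\ge1$. Set both end fugacities to one, so that $J=k^+-k^-$.

At $\alpha=0$ we have $\rho=1$ and $J=0$. Equation (9) with $\delta b=f_y\psi$ gives

$$
\partial_\alpha J=\Big\langle f_y\int\psi\,u_s\,ds\Big\rangle=-\Big\langle f_y\int_{-1}^1\psi'u\,ds\Big\rangle .
$$

Here $u=(\ell+s-X+\hat u)/2\ell$, where $X=(A/\omega)\sin\omega t$, $\mathcal L\hat u=0$, and $\hat u=X$ at both ends. The maximum principle gives $|\hat u|\le A/\omega$.

In the variable $z=s-X$, the function $\hat u$ solves the backward heat equation on $|z|<\ell-A/\omega$ for all times. Interior estimates give $\hat u_z=O(\ell^{-1})$ and $\hat u_t=O(\ell^{-2})$ for bounded $z$. On $|s|\le1$, therefore, $\hat u$ is constant up to $O(\ell^{-1})$, and

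$$
\partial_\alpha J=\frac{\langle f_yX\rangle}{\ell}+O(\ell^{-2})=\frac{A^2}{2\omega\ell}+O(\ell^{-2}). \tag{11}
$$

Fix $\ell$ large and then $\alpha>0$ small. This bend has $G>1$, while its mirror image, obtained by $\alpha\to-\alpha$, has $G<1$. By continuity there is a $G_0>1$ such that the two gains are at least $G_0$ and at most $1/G_0$ for all $|\mathbf F|\le F_0$, if $F_0$ is small.

A *compressor* is a row of $n$ translated copies of the bend, joined at reservoirs. The product of its gains is at least $G_0^n$. For a mirrored compressor it is at most $G_0^{-n}$.

*Lanes at any temperature:* A *lane* is an infinite periodic channel that is a graph over a straight axis, with periodic $W$. Let $v(\mathbf F)$ be the mean velocity along the axis, and put $v=v(0)$. A rocked ratchet gives $v>0$ for any $A,\omega,T$, as follows.

Take a straight lane with $w=w_0(z)$, where $z=s/\ell$ and $w_0$ has period one. With $\theta=\omega t$, $\tilde A=A\ell/T$ and $\tilde\omega=\omega\ell^2/T$, Eq. (6) becomes

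$$
\tilde\omega\,w_0h_\theta=\big[w_0(h_z-\tilde Ah\cos\theta)\big]_z .
$$

Write $h=1+\tilde Ah_1$ with $\int w_0h_1\,dz=0$. Multiplying by $h_1$ and using the Poincaré inequality bounds $h_1$ and $\partial_zh_1$ in mean square as $\ell\to0$. Hence $h_1$ converges weakly to $H(z)\cos\theta$, where

$$
H'=1-\frac{w_0^{-1}}{\int w_0^{-1}dz},\qquad \int w_0H\,dz=0 .
$$

Dividing the mean current by $w_0$ and integrating over $z$ shows that it has the sign of $\langle\cos\theta\int h_1dz\rangle$. This tends to $\frac12\int H\,dz$.

Choose $w_0$ sharply peaked at $z=0$, with $w_0^{-1}$ sharply peaked at $z=3/4$. Then $H$ approaches $z$ on $(-1/4,3/4)$, so $\int H\,dz$ is close to $1/4$. Thus $v>0$ for small $\ell$.

*Lanes near the speed limit:* Equality in Eq. (3) requires $\dot{\mathbf r}=\mathbf V+\mathbf f/2$, which suggests a lane close to a cycloid. Use units with $A=\omega=1$, in which $T$ stands for $\omega T/A^2$.

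Given $0<v_0<1/2$, choose $\lambda<v_0$ close enough to $v_0$ that $\lambda-\lambda^2>v_0^2$. Define the lane by $\dot{\mathbf r}_0=v_0\hat{\mathbf x}+\lambda\mathbf f(t)$. It is a smooth periodic graph over the $x$ axis. With $s_0(t)$ its arclength, set

$$
W'(s_0(t))=\mathbf f\cdot\boldsymbol\tau-\dot s_0-\epsilon_0,\qquad \epsilon_0=\frac{\lambda-\lambda^2-v_0^2}{\langle\dot s_0\rangle}>0 .
$$

Since $\langle\mathbf f\cdot\dot{\mathbf r}_0-|\dot{\mathbf r}_0|^2\rangle=\lambda-\lambda^2-v_0^2$, we have $\langle W'\dot s_0\rangle=0$. So $W$ is periodic.

At $\mathbf F=0$, the drift of $Z=s-s_0(t)$ is periodic in $Z$ and equals $\epsilon_0$ at $Z=0$ at all times. It is therefore positive in a fixed neighborhood of the multiples of the lane period.

Choose a smooth staircase $\Psi(Z)$, with $\Psi-Z$ periodic and with $\Psi'\ge0$ supported in that neighborhood. By Itô's formula, the drift of $\Psi(Z)$ is at least $-T\max|\Psi''|$. In the original units this gives

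$$
v/A\ge v_0-C(v_0)\,\omega T/A^2 . \tag{12}
$$

As $v_0$ is arbitrary, lanes reach speeds arbitrarily close to $A/2$ when $\omega T/A^2\to0$. From now on we fix a lane with $v>0$. Its speed is the $v$ of statement (B). We reduce $F_0$ so that $v(\mathbf F)\ge v/2$.

*Conveyors:* A *conveyor* is a long piece of this lane. Let $\|h\|$ be the largest absolute value of its end fugacities. The following bounds hold with $C$ independent of $L$. The first three also hold for mirrored conveyors, about whose drift we assume nothing.

1. The density satisfies $|\rho|\le C\|h\|$.
2. The rates $k^\pm$ and their $\mathbf F$ derivatives are bounded by $C$.
3. The integral of an end current over at most one period is bounded by $C\|h\|$. Its $\mathbf F$ derivative is bounded by $C(\|\delta h\|+\sqrt L\,\|h\|)$.
4. We have $k^+\ge1/C$. The mean mass in the conveyor is $JD/v(\mathbf F)+O(\|h\|)$, where $D$ is the distance between its ends.

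Bound 1 follows by comparison with the positive solution $\rho_*$ on the infinite lane that is periodic in both $s$ and $t$.

Next let $\zeta(s)$ be a smooth cutoff, equal to one near $s=0$ and zero for $s\ge1$. Then

$$
j(0,t)=\frac{d}{dt}\int\zeta\rho\,ds-\int(\zeta'b+T\zeta'')\rho\,ds, \tag{13}
$$

and similarly at $s=L$. This bounds $k^\pm$ and gives the first part of bound 3. The derivatives in bound 2 are controlled by Eq. (9), because $\int|u_s|\,ds=1$.

For the second part of bound 3, split $\delta\rho$ into two terms. One solves Eq. (6) with end fugacities $\delta h$ and is covered by bound 1. The other, $\sigma$, vanishes at both ends and obeys

$$
\sigma_t+(b\sigma-T\sigma_s+\rho\,\delta b)_s=0 .
$$

Putting $\sigma=\rho_*z$ and multiplying by $z$ gives $T\langle\int\rho_*z_s^2\rangle=\langle\int\rho\,\delta b\,z_s\rangle$. Hence $\langle\int z_s^2\rangle\le CL\|h\|^2$. Since $z(0,t)=0$, the same bound holds for $\langle\int_0^1\sigma^2\rangle$.

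Multiplying instead by $\zeta^2\sigma$ gives $\frac{d}{dt}\int\zeta^2\sigma^2\le C\int_0^1(\sigma^2+\rho^2)$. So $\int\zeta^2\sigma^2\le CL\|h\|^2$ at every instant. Differentiating Eq. (13) completes bound 3.

For bound 4, the Fredholm alternative provides a function $\chi$ with $\mathcal L\chi=v(\mathbf F)$, equal to the axial coordinate plus a term periodic in $s$ and $t$. Equation (7) with $\varphi=\chi$ gives the mass. The boundary terms containing the periodic part are $O(\|h\|)$, by bound 3 and an integration by parts in time.

Finally, for small $\lambda>0$,

$$
\mathcal Le^{-\lambda\chi}=\big(-\lambda v(\mathbf F)+T\lambda^2\chi_s^2\big)e^{-\lambda\chi}\le0 .
$$

Comparison gives $1-u\le Ce^{-\lambda\chi}$, so $u\ge1/2$ at a point $s_1$ independent of $L$. A second comparison shows that $k^+$ is at least half the forward rate of the fixed piece $[0,s_1]$.

## V. Transport on Symmetric Networks

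*Layout:* We draw the network in the triangle $0\le x\le y\le a/2$ and extend it by repeated reflection in the sides. This produces the full square symmetry. Each side carries one reservoir, which we call a station:

$$
O=(1+i)a/4,\qquad B_1=O+ia/4,\qquad B_2=O-a/4 .
$$

Fix a length $r_0$ much larger than the widths of the lane and the bend, and let $R\ge r_0$. The triangle contains the following elements.

- A compressor runs from $O$ in the direction $-1+i$ to a fork $P$. Straight channels join $P$ to $P_1=P+ir_0$ and to $P_2=P_1-\mathbf d$, where $\mathbf d=(1-i)R$.
- One conveyor runs north from $P_1$ to $B_1-(1+i)r_0$. Another runs west from $P_2$ to $B_2+(1+i)r_0$. Straight channels join their ends to $B_1$ and $B_2$.
- A mirrored compressor runs south from $B_1$, followed by a mirrored conveyor ending at $O+ir_0$. A second such pair runs east from $B_2$ and ends at $O-r_0$. Straight channels join these two ends to $O$.

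For large $n$ and much larger $a$, no channels cross. Each conveyor spans a distance $a/4+O(1)$ as $a\to\infty$.

The conveyors from $P_1$ and $P_2$ have weights $\kappa e^{\beta/2}/k_1^+(0)$ and $\kappa e^{-\beta/2}/k_2^+(0)$. Here $k^+_{1,2}(0)$ are their forward rates at unit weight and $\mathbf F=0$. The two mirrored conveyors have weight $\kappa$, and all other channels have weight one. The parameter $\beta$ ranges over a small interval $[-\beta_0,\beta_0]$. We set $M=a^{3/4}$.

We call a conveyor *active* if it is fed by an unmirrored compressor, and *idle* otherwise. Each reflection exchanges the two types, and every active conveyor is an unmirrored piece of the lane. The active conveyors form a Manhattan lattice. They run north along $x=a/4$, west along $y=a/4$, south along $x=-a/4$ and east along $y=-a/4$.

The velocity on the network is

$$
\mathbf V=\frac{\sum_eJ_e\mathbf D_e}{\text{total mass}}, \tag{14}
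$$

where $\mathbf D_e$ is the end-to-end vector of channel $e$ and the sum covers one cell. The numerator vanishes at $\mathbf F=0$ by symmetry, so $\mu$ involves no derivative of the mass.

For fixed $R$, we choose $n$ large, then $\kappa$ small, then $a$ large. The next two steps show that $\mathbf V$ and $\mu$ then approach those of a four-state walk, uniformly for $|\mathbf F|\le F_0$ and $|\beta|\le\beta_0$.

*From the network to rate equations:* In this step constants may depend on $R$, $n$ and $\kappa$, but not on $a$ or $M$. Normalize $\sum_\nu\langle h_\nu\rangle=1$. By bound 3 and its analogue for the fixed channels, the oscillations over one period satisfy

$$
\operatorname{osc}h_\nu\le\frac CM,\qquad 
\operatorname{osc}\delta h_\nu\le\frac CM\Big(\max_{\nu'}|\langle\delta h_{\nu'}\rangle|+\sqrt a\Big). \tag{15}
$$

The mean currents balance at each reservoir. By Eq. (8), the current from $\nu$ to $\nu'$ is

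$$
J_e=c_e\big(k_e^+\langle h_\nu\rangle-k_e^-\langle h_{\nu'}\rangle\big) \tag{16}
$$

up to $O(1/M)$. By Eq. (9), the derivative of Eq. (16) holds up to the two oscillations in Eq. (15).

Without these errors, the balance equations are the stationary equations of a finite Markov chain. Its rates and their derivatives are bounded, by bound 2. It is irreducible uniformly in $a$, because the rates of the fixed channels and the forward rates of the active conveyors are bounded below.

The normalized linear system therefore has a uniformly bounded inverse. The mean fugacities and currents, and their $\mathbf F$ derivatives, differ from those of the chain by $O(\sqrt a/M)=O(a^{-1/4})$.

*From rate equations to a walk:* Removing the conveyors splits the cell into twelve trees, one for each station. We call these clusters. At $\kappa=0$ a tree carries no current. So $h_\nu$ equals the fugacity of its station times $\Phi_\nu$, the product of the gains along the path from the station to $\nu$.

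To leading order in $\kappa$, the station fugacities solve a chain on the twelve clusters. In that chain a conveyor end at $\nu$ is an exit with rate $c_ek_e^\pm\Phi_\nu$.

This limit also holds for $\mathbf F$ derivatives, uniformly in $a$. Indeed, the matrix-tree theorem expresses each $h_\nu$ as a ratio of polynomials in $\kappa$ and the rates. After the common factor $\kappa^{11}$ is cancelled, the denominator is bounded below.

Every cluster contains the entrance of an active conveyor, where $\Phi_\nu\ge G_0^n/C$. At all other conveyor ends $\Phi_\nu\le C$. Here $C$ may depend on $R$, but not on $n$, $\kappa$ or $a$. The derivative of each $\ln\Phi_\nu$ is $O(n)$. The probability of leaving a cluster other than through an active entrance is thus $O(G_0^{-n})$, with derivative $O(nG_0^{-n})$.

By bound 1, the mass in the idle conveyors is $O(aG_0^{-n})$ times the largest active current. The clusters hold mass $O(M)=o(a)$. Hence only the active conveyors survive in Eq. (14). By bound 4, their masses are asymptotically $J_ea/4v$, up to a factor $1+O(|\mathbf F|)$.

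*Velocity of the walk:* What remains is a walk on the four stations $O_k=i^kO$, with $k$ taken modulo 4. Leaving $O_k$ through the copy of $P_1$ displaces the particle by $i^{k+1}a/2$ and leads to $O_{k-1}$. Leaving through the copy of $P_2$ displaces it by $-i^ka/2$ and leads to $O_{k+1}$.

Write the probabilities of these two choices as $(1\pm t_k)/2$. The two exits share a compressor, whose gain cancels from their ratio. Equation (10) and bounds 2 and 4 give

$$
t_k=\tanh\left[\frac\beta2+\frac{\mathbf F\cdot i^k\mathbf d}{2T}+O(|\mathbf F|)\right]. \tag{17}
$$

The constant in this error term is independent of $R$, $n$, $\kappa$ and $a$.

The walk alternates between even and odd $k$. Its stationary probabilities can therefore be written as $(1+X)/4$, $(1+Y)/4$, $(1-X)/4$ and $(1-Y)/4$. With $D_k=(t_k-t_{k+2})/2$ and $S_k=(t_k+t_{k+2})/2$, the balance equations are

$$
X=D_1+S_1Y,\qquad Y=-D_0-S_0X .
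$$

The mean unit step from $O_k$ is $(1+i)i^k(i+t_k)/2$. Its stationary average is $(1+i)(iX-Y)/2$. Solving for $X$ and $Y$ gives

$$
\mathbf V_{\rm walk}=\frac{v(1+i)}{2}\,\frac{D_0+S_0D_1+i(D_1-S_1D_0)}{1+S_0S_1}\,\big[1+O(|\mathbf F|)\big]. \tag{18}
$$

Linearizing at $\mathbf F=0$, with $S=\tanh(\beta/2)$ and a star denoting complex conjugation, we obtain

$$
\mu_{\rm walk}=\frac{v(1+i)\,\mathbf d^{*}}{4T}\,\frac{1-S^2}{1+iS}+O(1), \tag{19}
$$

where the last term is bounded independently of $R$.

*From the network to a smooth substrate:* Fix the network, and let $m$ be the periodic measure $\sum_ew\,ds+M\sum_\nu\delta_\nu$. With $g_\eta$ the normalized isotropic Gaussian of width $\eta$, define

$$
m_\eta=m*g_\eta,\qquad U_\eta=-T\ln m_\eta . \tag{20}
$$

This is a symmetric substrate. We show that its $\mathbf V$ and $\partial\mathbf V/\partial\mathbf F$ converge to those of the network as $\eta\to0$.

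Write the density for Eq. (1) as $m_\eta h$. For all smooth periodic $\varphi(\mathbf r,t)$,

$$
\Big\langle\int(h\varphi_t+\mathbf q\cdot\nabla\varphi)\,dm_\eta\Big\rangle=0,\qquad 
\mathbf q=(\mathbf F+\mathbf f)h-T\nabla h+\mathbf p, \tag{21}
$$

with $\mathbf p=0$ and total mass one. The derivative $\delta h$ solves the same problem with source $\mathbf p=h\,\delta\mathbf F$ and total mass zero. We treat both cases together, using the mean-square norm with respect to $m_\eta$ and time. Taking $\varphi=h$ gives $\|\nabla h\|\le C(\|h\|+\|\mathbf p\|)$.

Let $h^\flat$ be $h*g_\eta$ restricted to the network, with its norm taken with respect to $m$. Jensen's inequality shows that $\flat$ does not increase norms, and $\partial_sh^\flat=\boldsymbol\tau\cdot(\nabla h)^\flat$. The Gaussian Poincaré inequality and the smoothness of $\varphi$ give

$$
0\le\|h\|^2-\|h^\flat\|^2\le\eta^2\|\nabla h\|^2,\qquad 
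\int h\varphi\,dm_\eta=\int h^\flat\varphi\,dm+O(\eta\|h\|). \tag{22}
$$

The second estimate holds in mean square in time, and likewise for $\mathbf q$.

Suppose first that $\|h\|$ and $\|\mathbf p\|$ stay bounded. Along a subsequence, $h^\flat$, $\partial_sh^\flat$, $\mathbf p^\flat$ and $\mathbf q^\flat$ converge weakly. The limits satisfy the integral identity in Eq. (21) with $m$ in place of $m_\eta$, and the tangential part of the formula for $\mathbf q$.

The remaining parts of the limiting $\mathbf q$ vanish. For the normal component on a channel, use test functions that vanish on the network and have an arbitrary normal derivative there. For the value at a reservoir, use $\varphi=\epsilon\,\varphi_0((\mathbf r-\mathbf r_\nu)/\epsilon,t)$ with $\varphi_0$ compactly supported in space, and let $\epsilon\to0$. Restrictions of smooth functions are dense in the Sobolev space $H^1$ of the network, so the limit solves the network equations.

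The convergence of $h^\flat$ is strong, by the Aubin–Lions argument. It is bounded in mean square in $H^1$, which embeds compactly in $L^2(m)$. Also, by Eq. (21), each $\int h\varphi(\mathbf r)\,dm_\eta$ has a time derivative bounded in mean square. Equation (22) then shows that $\|h\|$ converges to the norm of the limit.

If $\|h\|$ were unbounded, the same reasoning applied to $h/\|h\|$ would give a nonzero periodic network solution with no source and zero total mass. This is impossible, since the periodic state of a connected network is positive and unique up to a factor.

Thus $h$, and then $\delta h$, converge to their network values. So do $\mathbf V=\langle\int\mathbf q^\flat dm\rangle$ and its derivative. The argument also applies along convergent sequences of $\mathbf F$, $\beta$ and $M$, so the convergence is uniform on compact sets of these parameters.

*Proof of (B):* Put $R=2T/F_*$. For $\beta=0$ and without the error terms, Eqs. (17) and (18) give exactly the expression in Eq. (5). Since $\tanh$ is Lipschitz, restoring $\beta$ and the error terms changes the velocity by $O(|\beta|+|\mathbf F|)$, uniformly in $R$. Choose $\beta_0$ and $F_0$ to make this less than $\varepsilon/2$.

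Equation (19) becomes

$$
F_*\mu_{\rm walk}=v\,\frac{1-S^2}{1+S^2}\,(S+i)+O(F_*). \tag{23}
$$

For small $\beta_0$, and then small $F_*$, the imaginary part is within $\varepsilon/2$ of $v$. The real part has opposite signs at $\beta=\pm\beta_0$, with a margin independent of $n$, $\kappa$ and $a$.

Now choose $n$, $\kappa$, $a$ and $\eta$, in that order, so that the estimates and the two signs carry over to $U_\eta$. The mobility of $U_\eta$ is continuous in $\beta$. Hence $\mu_\parallel=0$ exactly at some intermediate $\beta$, which proves Eqs. (4) and (5).

At $\mathbf F=KF_*\hat{\mathbf x}$, Eq. (18) gives $\mathbf V_{\rm walk}=vD(S+i)/(1+S^2)+O(F_*)$, where now

$$
D=\frac{\sinh2K}{\cosh2K+\cosh\beta},\qquad S=\frac{\sinh\beta}{\cosh2K+\cosh\beta}.
$$

For small $F_*$, $V_x$ has opposite signs at $\beta=\pm\beta_0$. The same continuity argument makes it vanish exactly. Together with (A), this also shows that $v\le A/2$, so Eq. (12) gives the stated limit of $v/A$. ∎

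*Proof of (C):* We need the vector $\mathbf d$ in Eq. (19) to point in an arbitrary direction. Simply moving the entrances could make the conveyors cross. Instead we use the fact that a short straight channel senses the force less strongly per unit length than a long one.

On a straight channel of unit length, the solution $\rho=1$ gives $k^+-k^-=\mathbf F\cdot\boldsymbol\tau$. At $\mathbf F=0$, multiplying $\mathcal Lu=0$ by $u$ gives $k^-=T\langle\int u_s^2\,ds\rangle>T$. The inequality is strict because $u=s$ is not a solution. Therefore

$$
\ln G=\gamma\,\mathbf F\cdot\boldsymbol\tau/T+O(|\mathbf F|^2),\qquad 0<\gamma<1 .
$$

Take $R=r_0$. Replace the channel from $P$ to $P_2$ by a simple polygonal path in the open region between the two outgoing conveyors. Let it consist of $N$ consecutive unit channels with a chosen direction $\boldsymbol\tau$, together with a bounded number of other straight channels.

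Those other channels have total displacement $-N\boldsymbol\tau+O(1)$. By Eq. (10), the logarithm of the gain of the whole path has gradient $-(1-\gamma)N\boldsymbol\tau/T+O(1)$ at $\mathbf F=0$. The clusters are still trees, so Eq. (19) holds with $\mathbf d=(1-\gamma)N\boldsymbol\tau$ and an error bounded independently of $N$.

Given a target $\mu_0\ne0$, choose $\boldsymbol\tau$ so that $(1+i)\boldsymbol\tau^*$ has the same argument as $\mu_0$. Take $N$ large, and choose $n$, $\kappa$ and $a$ as before. Then $|\mu|>|\mu_0|$ for all $|\beta|\le\beta_0$. Moreover, $\arg(\mu/\mu_0)$ stays small and has opposite signs at $\beta=\pm\beta_0$.

Now let $M$ increase from $a^{3/4}$ to a value $M_1$. The error bounds from Eq. (15) only improve, so the statements about $\arg(\mu/\mu_0)$ persist. The denominator of Eq. (14) is at least $M$, so $|\mu|<|\mu_0|$ at $M_1$ if $M_1$ is large.

For small $\eta$, all these strict inequalities hold for $U_\eta$. On the rectangle of parameters $(\beta,M)$, the continuous functions $\arg(\mu/\mu_0)$ and $|\mu|-|\mu_0|$ then change sign across the two pairs of opposite sides. By the Poincaré–Miranda theorem they have a common zero, where $\mu=\mu_0$. ∎

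## VI. Summary

We have proved that a circular ac drive can produce absolute transverse mobility on a smooth substrate with full square symmetry, at any amplitude, frequency and positive temperature. The longitudinal mobility can vanish exactly, so that the linear response is transverse for all force directions. Every other nonzero mobility compatible with the symmetry also occurs.

Although the transverse mobility is unbounded, the transverse speed cannot exceed $A/2$. Substrates built from nearly cycloidal channels approach this value when $\omega T/A^2$ is small.

The substrates are designed for the given drive and temperature, so (B) and (C) make no claim about the simple obstacle arrays of Refs. [4,7]. The speed limit holds at every dc force, but we have shown it to be sharp only for weak forces. Whether it is also sharp when the dc force exceeds the ac amplitude remains open.
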